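\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D^{1,2}}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Compactness at the mountain pass level from a single weak limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tintarev's theorem on semilinear elliptic equations in $\R^N$ with oscillating critical nonlinearity: the Palais--Smale condition holds at the mountain pass level $c$ if $c<c_\infty$, where $c_\infty$ is the least mountain pass level of the asymptotic problems, and $c<c_\infty$ follows from a pointwise comparison of the nonlinearities. Both assertions come from Fatou's lemma applied to one rescaled weak limit. No profile decomposition, splitting of the functional or constrained maximization is used.
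\end{abstract}

\section{Introduction}
This paper concerns the equation
\begin{equation}\label{eq}
-\Delta u+\lambda u=f(x,u)
\end{equation}
when translations or dilations destroy the compactness of the Sobolev imbedding. The principal case is that of $\R^N$, $N>2$, with $\lambda=0$ and $f$ of growth $|s|^{2^*-1}$, $2^*=\frac{2N}{N-2}$. For the energy functional $G$ of \eqref{eq}, a \emph{critical sequence at the level $c$} is one with $G(u_k)\to c$ and $G'(u_k)\to0$. We call $c$ a \emph{critical level} if such a sequence exists, and we say that $(PS)_c$ holds if each of them has a convergent subsequence.

\subsection{Problems with homogeneity}
For power nonlinearities one can solve \eqref{eq} by constrained minimization, and minimizers exist when the infimum lies strictly below that of the problem at infinity (Lions \cite{L1,L2}, Brezis and Nirenberg \cite{BN}). For autonomous equations in $\R^N$ the dilations $u(\cdot/t)$ take the place of homogeneity (Berestycki and Lions \cite{BL}). Jeanjean and Tanaka \cite{JT2} used these dilations as optimal mountain pass paths.

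\subsection{Problems without homogeneity}
Tintarev \cite[Theorem 3.2]{T} carried the condition $c<c_\infty$ over to the mountain pass setting of \cite{AR} for general critical nonlinearities. His proof has three parts. It expands a critical sequence into a series of profiles, using a theorem from \cite{TF} that descends from Struwe \cite{S1}. It splits the nonlinear term along this series. It also solves constrained maximization problems for the asymptotic nonlinearities, again by decomposition. The later treatments known to us, by do \'O and Ferraz \cite{OF} for the fractional Laplacian and by Ferraz \cite{F} for asymptotically periodic equations, also rest on profile decomposition.

We dispense with all three parts. Under the Ambrosetti--Rabinowitz condition, $G(u)-\frac1\mu G'(u)u$ is the integral of a nonnegative density, and it tends to $c$ along a critical sequence. Hence any one rescaled weak limit has energy at most $c$, whatever the rest of the sequence does. Applied to $G$, this gives compactness. Applied to the asymptotic functionals, it gives the strict inequality between the levels.

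The ingredients are known. The closest argument is that of Jeanjean and Tanaka \cite{JT1}, who combine one translated weak limit, Fatou's lemma and the dilation path to find a solution of a subcritical problem. Working with one nonzero weak limit goes back at least to Brezis and Lieb \cite{BrL}. We obtain that limit from the refined Sobolev inequality of G\'erard, Meyer and Oru \cite{GMO}, proved by the frequency splitting of Chemin and Xu \cite{CX}; for its connection with compactness see \cite{So,Ge}. Our contribution is to show that these tools give the whole of Tintarev's theorem.

\medskip
Section 2 recalls the dilation path, Section 3 proves the main result, Theorem~\ref{main}, and the Appendix produces the weak limit. These three parts form the complete proof. Beyond basic Sobolev space theory they quote only the mountain pass lemma and local elliptic regularity. Sections 4 and 5 are not needed for it and treat the two companion theorems of \cite{T}. The subcritical one is recovered in all dimensions. The one for domains is recovered for bounded $C^1$ domains, and an example shows that its compactness assertion fails for arbitrary domains.

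\section{Autonomous critical problem}
Let $N>2$ and let $\D$ be the completion of $C_0^\infty(\R^N)$ in the norm $\|u\|=\|\nabla u\|_2$. To a continuous function $f$ with
\begin{equation}\label{growth}
|f(x,s)|\le C|s|^{2^*-1}
\end{equation}
we associate $F(x,s)=\int_0^sf(x,\sigma)\,d\sigma$ and the $C^1$ functionals
\[
\psi(u)=\int_{\R^N}F(x,u)\,dx,\qquad G(u)=\tfrac12\|u\|^2-\psi(u).
\]
Let $\Phi_G$ be the set of continuous paths $\varphi:[0,\infty)\to\D$ with $\varphi_0=0$ and $G(\varphi_t)\to-\infty$, and let
\[
c(G)=\inf_{\varphi\in\Phi_G}\sup_{t\ge0}G(\varphi_t),\qquad \inf\emptyset=+\infty.
\]
An index attached to $f$ is passed on to $F$, $\psi$ and $G$.

We use the Brezis--Kato theorem (\cite{BK}, \cite[Appendix B]{S2}) in the following form: if $w\in H^1_{\rm loc}(\R^N)$ and $|\Delta w|\le C(1+|w|^{2^*-1})$, then $w\in W^{2,q}_{\rm loc}$ for all $q<\infty$, and so $w\in C^1$. The next statement is the classical Poho\v zaev argument \cite{BL,JT2}.

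\begin{proposition}\label{path}
Let $f=f(s)$ satisfy \eqref{growth} and let $w\ne0$ be a critical point of $G$. Then $w$ is continuous, the path $w_t=w(\cdot/t)$, $w_0=0$, belongs to $\Phi_G$, and
\[
c(G)\le\max_{t\ge0}G(w_t)=G(w).
\]
\end{proposition}
\begin{proof}
By the regularity just quoted and the equation $-\Delta w=f(w)$, the field
\[
V=(x\cdot\nabla w)\nabla w-\bigl(\tfrac12|\nabla w|^2-F(w)\bigr)x
\]
has divergence $NF(w)-\frac{N-2}2|\nabla w|^2$. Integrate this against $\eta(x/R)$, where $\eta\in C_0^\infty$ equals $1$ near $0$, and let $R\to\infty$. Since $|V|/|x|\in L^1$, we get $\|w\|^2=2^*\psi(w)$. Therefore
\[
G(w_t)=\Bigl(\frac{t^{N-2}}2-\frac{t^N}{2^*}\Bigr)\|w\|^2,
\]
which is largest at $t=1$ and tends to $-\infty$. The path is continuous because dilations act continuously on $L^2$ and $\|w_t\|^2=t^{N-2}\|w\|^2$.
\end{proof}

\section{Non-autonomous critical problem in $\R^N$}
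Fix $\gamma>1$ and put $a=\gamma^{(N-2)/2}$. The maps
\[
T_{j,y}u=a^{-j}u(\gamma^{-j}\cdot+y),\qquad j\in\Z,\ y\in\R^N,
\]
are unitary on $\D$ and preserve the $L^{2^*}$ norm. Let $f\in C(\R^N\times\R)$ satisfy \eqref{growth}. Assume that the limits
\begin{equation}\label{limits}
f_0(s)=\lim_{|x|\to\infty}f(x,s),\qquad
f_\pm(s)=\lim_{j\to\pm\infty}a^{-(2^*-1)j}f(x,a^js)
\end{equation}
exist uniformly for bounded $s$ and, in the case of $f_\pm$, for $x\in\R^N$. Assume also that for some $\mu>2$
\begin{equation}\tag{R}\label{R}
f(x,s)s\ge\mu F(x,s)\quad\text{for all }x,s.
\end{equation}
The symbol $\#$ stands for any of $0,+,-$, and $c_\infty=\min_\#c(G_\#)$.

Each $f_\#$ satisfies the same assumptions as $f$, and its own asymptotic functions are among $f_0,f_+,f_-$. Indeed, \eqref{growth} and \eqref{R} pass to the limit. The relation $f_\pm(as)=a^{2^*-1}f_\pm(s)$ shows that all three limits of $f_\pm$ equal $f_\pm$, and uniformity in $x$ gives $(f_0)_\pm=f_\pm$.

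We recall the mountain pass geometry. By \eqref{R}, $\theta^{-\mu}F(x,\theta s)$ is nondecreasing in $\theta>0$, so
\begin{equation}\label{ray}
G(\theta u)\le\tfrac12\theta^2\|u\|^2-\theta^\mu\psi(u),\qquad\theta\ge1.
\end{equation}
If $F(x_0,s_0)>0$, then $\psi(u)>0$ for a function equal to $s_0$ on a small ball about $x_0$ and cut off in a thin shell. Thus $\sup F>0$ implies $c(G)<\infty$.

For $G(v)<0$ let $c_v$ be the infimum of $\max G$ over paths from $0$ to $v$. Since $G(\theta v)\le\theta^2G(v)$ for $\theta\ge1$, we have $c(G)=\inf_vc_v$. Since $G(u)\ge\frac14\|u\|^2$ near $0$, the numbers $c_v$ have a positive lower bound, and the mountain pass lemma without the Palais--Smale condition \cite[Theorem 2.2]{BN} states that each $c_v$ is a critical level. Critical levels form a closed set, so
\begin{equation}\label{MP}
\text{if $c(G)<\infty$, then $c(G)$ is a positive critical level.}
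\end{equation}

\begin{proposition}\label{key}
Assume \eqref{growth}, \eqref{limits} and \eqref{R}. If $(PS)_c$ fails for $G$, then one of the functionals $G_\#$ has a critical point $w\ne0$ with $G_\#(w)\le c$.
\end{proposition}
\begin{proof}
1. Let $u_k$ be a critical sequence at the level $c$ with no convergent subsequence. Put
\[
E(u)=G(u)-\tfrac1\mu G'(u)u=\bigl(\tfrac12-\tfrac1\mu\bigr)\|u\|^2+\int\bigl(\tfrac1\mu f(x,u)u-F(x,u)\bigr)dx.
\]
The last integrand is nonnegative and $E(u_k)=c+o(1+\|u_k\|)$. Hence $u_k$ is bounded and $E(u_k)\to c$. We may assume $u_k\wto u$, and then
\[
\|u_k-u\|^2=\int f(x,u_k)(u_k-u)\,dx+o(1)\le C\|u_k-u\|_{2^*}+o(1).
\]
So $u_k\not\to u$ in $L^{2^*}$. By Lemma~\ref{one}, along a subsequence, $w_k=T_{j_k,y_k}u_k$ converges weakly and a.e.\ to some $w\neq0$, where $j_k\to+\infty$, or $j_k\to-\infty$, or $j_k=0$ and $|y_k|\to\infty$. Let $\#$ be $+$, $-$ or $0$ accordingly.

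2. The functions
\[
f_k(x,s)=a^{-(2^*-1)j_k}f(\gamma^{-j_k}x+y_k,a^{j_k}s)
\]
satisfy \eqref{growth} and \eqref{R} with the same constants, and $f_k\to f_\#$ locally uniformly. A change of variables gives $G_k\circ T_{j_k,y_k}=G$, so $G_k'(w_k)\to0$ and $E_k(w_k)\to c$. The sequence $f_k(x,w_k)$ is bounded in $L^{2N/(N+2)}$ and converges a.e., hence weakly, to $f_\#(w)$. Thus $G_\#'(w)=0$. By weak lower semicontinuity of the norm and Fatou's lemma,
\[
G_\#(w)=E_\#(w)\le\liminf E_k(w_k)=c.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{growth}, \eqref{limits} and \eqref{R}.
\begin{itemize}
\item[(i)] $G$ satisfies $(PS)_c$ for every $c<c_\infty$.
\item[(ii)] If $c(G)<c_\infty$, then $G$ has a critical point at the level $c(G)>0$, and all critical sequences at this level are relatively compact.
\item[(iii)] The inequality $c(G)<c_\infty$ holds if $\sup F>0$ and there is $\delta>0$ such that, for each $\#$ and all $x$,
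\begin{equation}\label{pen}
F(x,s)\ge F_\#(s)\ \text{ for all }s,\qquad F(x,s)>F_\#(s)\ \text{ for }0<|s|<\delta.
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
If $(PS)_c$ fails, Propositions \ref{path} and \ref{key} give $c(G_\#)\le G_\#(w)\le c$ for some $\#$. This proves (i), and (ii) follows by \eqref{MP}.

For (iii), fix $\#$. As $c(G)<\infty$, we may assume $c(G_\#)<\infty$. By \eqref{MP}, $c(G_\#)$ is a positive critical level of $G_\#$. Either it is a critical value, or Proposition~\ref{key} applies to $G_\#$ at this level. In both cases there are an index $\flat\in\{0,+,-\}$ and a critical point $w\ne0$ of $G_\flat$ with $G_\flat(w)\le c(G_\#)$.

For $t>0$ the function $w_t$ is continuous, nonzero and in $L^{2^*}$, so $0<|w_t|<\delta$ on a nonempty open set. By \eqref{pen} and Proposition~\ref{path},
\[
G(w_t)<G_\flat(w_t)\le G_\flat(w),\qquad t>0.
\]
In particular $G(w_t)\to-\infty$. The supremum of $G(w_t)$ is positive, so it is attained at some $t>0$, and $c(G)<G_\flat(w)\le c(G_\#)$.
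\end{proof}

\begin{remark}
Parts (ii) and (iii) are \cite[Theorem 3.2]{T}, up to the labelling of $f_\pm$. Two details of that statement need comment.

It assumes only $F\not\equiv0$, which in (iii) has to be read as $\sup F>0$. Indeed, $c(G)=\infty$ whenever $F\le0$, while $F=|s|^{2^*}(s^2e^{-s^2-|x|^2}-1)$ meets all the other conditions with $\mu$ large.

It also takes paths formally in $H^1(\R^N)$. The level is the same, because a path from $0$ to $\{G<0\}$ can be approximated by polygons with vertices in $C_0^\infty$ and then continued along a ray.
\end{remark}

\section{Critical case, problems in domains}
Let $\Omega$ be a bounded domain, let $G$ be defined on $H_0^1(\Omega)\subset\D$, and let $c(G;\Omega)$ be its mountain pass level. We assume that $f$ is continuous, that $|f(x,s)|\le C(1+|s|^{2^*-1})$, that the limit $f_+$ in \eqref{limits} exists, and that \eqref{R} holds for $x\in\Omega$. Then $f_+$ satisfies \eqref{growth} and \eqref{R}.

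\begin{theorem}
If $\partial\Omega$ is of class $C^1$, then $(PS)_c$ holds for all $c<c(G_+)$. If $c(G;\Omega)<c(G_+)$, then $c(G;\Omega)$ is a critical value.
\end{theorem}
\begin{proof}
By \eqref{R} and the growth bound, $F\le C(|s|^q+|s|^{2^*})$ with $q=\min\{\mu,2^*\}$, so \eqref{MP} remains true. Suppose that $(PS)_c$ fails. Step 1 of Proposition~\ref{key} is unchanged. Necessarily $j_k\to+\infty$, since otherwise $w_k\to0$ in $L^1_{\rm loc}$.

Along a subsequence, the sets $\gamma^{j_k}(\Omega-y_k)$ converge locally to a set $U$ that is empty, a half-space or $\R^N$. The function $w$ vanishes outside $U$, so $U\ne\emptyset$ and $w$ lies in the closure of $C_0^\infty(U)$. Step 2, with test functions in $C_0^\infty(U)$, gives $-\Delta w=f_+(w)$ in $U$. Hence $G_+'(w)w=0$, and Fatou's lemma gives $G_+(w)\le c$.

If $U=\R^N$, then $c(G_+)\le G_+(w)$ by Proposition~\ref{path}. If $U$ is a half-space, put the origin on $\partial U$. The Brezis--Kato theorem applies to the odd reflection of $w$, and the field $V$ is tangent to $\partial U$. Integration over $U$ again gives $\|w\|^2=2^*\psi_+(w)$, and therefore the same inequality.
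\end{proof}

In \cite[Theorem 4.2]{T} the domain is only required to have finite measure. The weak limit may then solve the equation in a ball, where its energy can be small.

\begin{example}
We construct a bounded domain and an admissible $f$ for which $c(G;\Omega)<c(G_+)$ and $(PS)_{c(G;\Omega)}$ fails.

1. Fix a smooth nondecreasing $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[\frac32,\infty)$. For $M\ge2$ and $2<\mu<2^*$ take $a=2M$ and define
\[
F(s)=|s|^\mu\bigl(1+(a^{2^*-\mu}-1)\chi(|s|/M)\bigr)\quad(1\le|s|\le a),\qquad F(as)=a^{2^*}F(s).
\]
Then $f_+=f$, \eqref{R} holds, and \eqref{growth} holds with $C$ independent of $M$ and $\mu$. So $G_+\ge c_0$ on a sphere about $0$, and $c(G_+)\ge c_0$, with $c_0>0$ independent of $M$ and $\mu$.

Let $W$ be the radial solution of $-\Delta W=f(W)$ with $W(0)=M$. Let $\phi$ be the radial solution of $-\Delta\phi=2\phi$ with $\phi(0)=1$, and let $R_0$ be its first zero, which is simple. In the region where $W\ge1$ we have $W\to M\phi$ in $C^1$ as $\mu\to2$. Thus for large $M$, and then $\mu$ near $2$, $W$ reaches $1$ at a radius $r_1\in(R_0/2,R_0)$ with $W'(r_1)\le-M/C$. Since $r^{N-1}W'$ decreases while $W>0$, the first zero of $W$ is at some $R\le r_1+C/M$. The energy of $W$ in $B(0,R)$ is
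\[
e=\int_{B(0,R)}\bigl(\tfrac12f(W)W-F(W)\bigr)\le C(\mu-2)M^\mu+C/M.
\]
Fix $M$ and $\mu$ with $0<e<c_0$, and set $W=0$ outside $B(0,R)$.

2. Let $y_j=(1/j,0,\dots,0)$ and $B_j=B(y_j,\gamma^{-j}R)$, for $j$ so large that these balls have disjoint closures. Form $\Omega$ by deleting from the unit ball the origin and every sphere $\partial B_j$, except for an open cap of relative area $1/j$. The functions $u_j=T_{j,y_j}^{-1}W\in H_0^1(\Omega)$ have energy $e$, have constant norm, and tend weakly to $0$. By the Cauchy--Schwarz and trace inequalities, for $v\in C_0^\infty(\Omega)$,
\[
|G'(u_j)v|=\Bigl|W'(R)\int_{\partial B(0,R)}T_{j,y_j}v\Bigr|\le Cj^{-1/2}\|v\|.
\]
So $(PS)_e$ fails.

3. Add $\tau b(x)|s|^\mu$ to $F$, where $\tau>0$ and $0\le b\in C_0^\infty(\Omega)$ is nonzero and vanishes on every $B_j$. This affects neither the hypotheses, nor $f_+$, nor step 2. The resulting level $c_\tau$ exceeds $e$ for small $\tau$ and tends to $0$ as $\tau\to\infty$. It is continuous in $\tau$: if $\theta^{\mu-2}=\tau'/\tau>1$, then $G_\tau(\theta u)\le\theta^2G_{\tau'}(u)$ by \eqref{ray}, so $c_{\tau'}\le c_\tau\le\theta^2c_{\tau'}$. Hence $c_\tau=e<c(G_+)$ for some $\tau$.
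\end{example}

\section{Subcritical case}
Let $N\ge1$ and $\lambda>0$, and replace $\D$ by $H^1(\R^N)$ with $\|u\|^2=\int(|\nabla u|^2+\lambda u^2)$. Let $f$ be continuous and satisfy \eqref{R}, and let $f(x,s)\to f_\infty(s)$ as $|x|\to\infty$, uniformly for bounded $s$. Assume that for each $\epsilon>0$ there are $C_\epsilon$ and $p_\epsilon\in(2,2^*)$ with
\begin{equation}\label{sub}
|f(x,s)|\le\epsilon(|s|+|s|^{2^*-1})+C_\epsilon|s|^{p_\epsilon-1}.
\end{equation}
For $N\le2$ we set $2^*=\infty$ and omit the term $|s|^{2^*-1}$. Statements \eqref{ray} and \eqref{MP} hold as before. The paths below are adapted from \cite{JT2,JT3}.

\begin{lemma}\label{path2}
For every critical point $w\ne0$ of $G_\infty$ there is a path in $\Phi_{G_\infty}$, consisting of continuous functions, on which $G_\infty\le G_\infty(w)$.
\end{lemma}
\begin{proof}
Put $H(s)=F_\infty(s)-\frac\lambda2s^2$. For $N>2$, the proof of Proposition~\ref{path} applies with $H$ in place of $F$.

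For $N\le2$, Sobolev imbeddings give $w\in W^{2,q}_{\rm loc}$ for all $q<\infty$, and $G_\infty(w)=E_\infty(w)>0$. It suffices to join $0$, within $\{G_\infty\le G_\infty(w)\}$, to some $v$ with $(\mu-2)\psi_\infty(v)\ge2G_\infty(w)$. Indeed, then $\|v\|^2\le\mu\psi_\infty(v)$, so on the ray through $v$ the bound \eqref{ray} decreases to $-\infty$.

If $N=2$, the field $V$ gives $\int H(w)=0$, whence
\[
G_\infty(\theta w_t)=\theta^2G_\infty(w)-t^2\int H(\theta w).
\]
The last integral is $O(1-\theta)$ for $\theta\in[0,1]$, so for small $t$ we may follow the segment from $0$ to $w_t$. Then we increase $t$. The energy stays equal to $G_\infty(w)$, and $\psi_\infty(w_t)=\frac\lambda2t^2\|w\|_2^2\to\infty$.

If $N=1$, then $\frac12w'^2+H(w)=0$, so the energy density is $w'^2$. After a translation and a reflection, $|w|$ is maximal at $0$ and $2\int_0^\infty w'^2\le G_\infty(w)$. Since $H(w(0))=0$, the functions $v_\tau(x)=w((|x|-\tau)_+)$, $\tau\in\R$, have energy at most $G_\infty(w)$. They tend to $0$ as $\tau\to-\infty$, and $\psi_\infty(v_\tau)=\psi_\infty(v_0)+\lambda\tau w(0)^2$ for $\tau>0$.
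\end{proof}

\begin{theorem}[cf.\ {\cite[Theorem 5.2]{T}}]
Under these assumptions, assertions (i)--(iii) of Theorem~\ref{main} hold with the single index $\#=\infty$.
\end{theorem}
\begin{proof}
In step 1 of Proposition~\ref{key}, \eqref{sub} shows that $u_k\not\to u$ in some $L^p$ with $2<p<2^*$. Lions' lemma \cite[Lemma I.1]{L1} implies that a bounded sequence in $H^1$ tends to $0$ in these spaces if all its translates tend weakly to $0$. So, along a subsequence, $(u_k-u)(\cdot+y_k)\wto w\ne0$. Necessarily $|y_k|\to\infty$, and therefore $u_k(\cdot+y_k)\wto w$. Step 2 applies with $j_k=0$ and test functions in $C_0^\infty$, since $f_k(x,w_k)$ is bounded in $L^q_{\rm loc}$ for some $q>1$. The proof of Theorem~\ref{main} now goes through with Lemma~\ref{path2} in place of Proposition~\ref{path}.
\end{proof}

\section{Appendix}
\subsection{A nonzero weak limit in $\D$}
\begin{lemma}\label{one}
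Let $u_k\wto u$ in $\D$ and $u_k\not\to u$ in $L^{2^*}$. Then, along a subsequence, $T_{j_k,y_k}u_k$ converges weakly and a.e.\ to some $w\ne0$, where either $j_k\to+\infty$, or $j_k\to-\infty$, or $j_k=0$ and $|y_k|\to\infty$.
\end{lemma}
\begin{proof}
1. Fix an even Schwartz function $\rho$ whose transform $\hat\rho(\xi)=\int\rho(x)e^{-ix\cdot\xi}dx$ takes values in $[0,1]$ and equals $1$ for $|\xi|\le1$. We first prove
\begin{equation}\label{refined}
\int|v|^{2^*}\le C\,m^{2^*-2}\|v\|^2,\qquad m=\sup_{j,y}\Bigl|\int\rho\,T_{j,y}v\Bigr|.
\end{equation}
By density we may take $0\neq v\in C_0^\infty$. The functions $v_j(y)=\int\rho(x)v(\gamma^{-j}x+y)\,dx$ satisfy $|v_j|\le ma^j$ and $\hat v_j=\hat\rho(\gamma^{-j}\cdot)\hat v$; in particular $m>0$. At a point where $v\ne0$, choose $j$ with $2ma^j<|v|\le2ma^{j+1}$. There $|v|\le2|v-v_j|$, and since $a^{2^*-2}=\gamma^2$,
\[
|v|^{2^*}\le Cm^{2^*-2}\gamma^{2j}|v-v_j|^2.
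\]
Bound the right side by its sum over $j$ and integrate. Plancherel's theorem gives \eqref{refined}, because
\[
\sum_j\gamma^{2j}\|v-v_j\|_2^2\le C\int|\hat v(\xi)|^2\sum_{\gamma^j<|\xi|}\gamma^{2j}\,d\xi\le C\|v\|^2.
\]

2. By \eqref{refined}, along a subsequence there are $T_k=T_{j_k,y_k}$ such that $|\int\rho\,T_k(u_k-u)|$ stays away from $0$. So we may assume $T_k(u_k-u)\wto w\ne0$. If $(j_k,y_k)$ had a convergent subsequence, $T_k^{-1}$ would converge strongly along it, and $w$ would vanish. Hence we may assume that $j_k\to+\infty$, or $j_k\to-\infty$, or $j_k$ is constant and $|y_k|\to\infty$. In the last case we make $j_k=0$ by applying a fixed dilation.

Finally, $T_kv\wto0$ for $v\in C_0^\infty$: in the three cases, respectively, $T_kv\to0$ in $L^\infty$, $T_kv\to0$ in $L^1$, or the support escapes to infinity. By density $T_ku\wto0$, so $T_ku_k\wto w$. Rellich's theorem gives a subsequence that converges a.e.
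\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AR} A. Ambrosetti, P. H. Rabinowitz, Dual variational methods in critical point theory and applications, J. Funct. Anal. 14 (1973), 349--381.
\bibitem{BL} H. Berestycki, P.-L. Lions, Nonlinear scalar field equations I, Arch. Rational Mech. Anal. 82 (1983), 313--345.
\bibitem{BK} H. Brezis, T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, J. Math. Pures Appl. 58 (1979), 137--151.
\bibitem{BrL} H. Brezis, E. H. Lieb, Minimum action solutions of some vector field equations, Comm. Math. Phys. 96 (1984), 97--113.
\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, Comm. Pure Appl. Math. 36 (1983), 437--477.
\bibitem{CX} J.-Y. Chemin, C.-J. Xu, Inclusions de Sobolev en calcul de Weyl--H\"ormander et champs de vecteurs sous-elliptiques, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 719--751.
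\bibitem{OF} J. M. do \'O, D. Ferraz, Concentration-compactness principle for nonlocal scalar field equations with critical growth, arXiv:1609.06501.
\bibitem{F} D. Ferraz, Application of a profile decomposition theorem to elliptic equations with critical growth, arXiv:2601.05959.
\bibitem{Ge} P. G\'erard, Description du d\'efaut de compacit\'e de l'injection de Sobolev, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.
\bibitem{GMO} P. G\'erard, Y. Meyer, F. Oru, In\'egalit\'es de Sobolev pr\'ecis\'ees, S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1996--1997, \'Ecole Polytechnique, Exp. IV.
\bibitem{JT1} L. Jeanjean, K. Tanaka, A positive solution for an asymptotically linear elliptic problem on $\R^N$ autonomous at infinity, ESAIM Control Optim. Calc. Var. 7 (2002), 597--614.
\bibitem{JT2} L. Jeanjean, K. Tanaka, A remark on least energy solutions in $\R^N$, Proc. Amer. Math. Soc. 131 (2003), 2399--2408.
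\bibitem{JT3} L. Jeanjean, K. Tanaka, A note on a mountain pass characterization of least energy solutions, Adv. Nonlinear Stud. 3 (2003), 445--455.
\bibitem{L1} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.
\bibitem{L2} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 1, Rev. Mat. Iberoamericana 1 (1985), 145--201.
\bibitem{So} S. Solimini, A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995), 319--337.
\bibitem{S1} M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, Math. Z. 187 (1984), 511--517.
\bibitem{S2} M. Struwe, Variational Methods, 4th ed., Springer, 2008.
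\bibitem{T} K. Tintarev, Concentration compactness at the mountain pass level in semilinear elliptic problems, NoDEA Nonlinear Differential Equations Appl. 15 (2008), 581--598. Theorem numbers refer to arXiv:math/0703851.
\bibitem{TF} K. Tintarev, K.-H. Fieseler, Concentration Compactness: Functional-Analytic Grounds and Applications, Imperial College Press, 2007.
\end{thebibliography}
\end{document}
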